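\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title[Sharp conditions for synchronization]{Sharp conditions for weak synchronization of order-preserving random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flandoli, Gess and Scheutzow proved that an order-preserving, strongly mixing random dynamical system on a Polish space synchronizes weakly if its limit distribution concentrates on order intervals. We replace this hypothesis by a weaker one, for which bounds from one side suffice. On $L^p$ the new condition is necessary and sufficient for all systems with the given limit distribution to synchronize weakly. For white noise we show that no order bounds are needed: on a lattice, strong mixing is equivalent to weak synchronization. For general noise this equivalence holds on a separable Banach lattice if and only if the lattice is isomorphic to an AM-space.
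\end{abstract}

\maketitle

\section{Introduction}

In this work we determine when convergence in law forces weak synchronization for an order-preserving random dynamical system\footnote{See Section \ref{sec:notation} and Appendix \ref{sec:RDS} for notation and definitions.} (RDS) $\varphi$ on a partially ordered Polish space $(E,d)$. We assume that $\varphi$ is strongly mixing, so that the law of $\varphi_t(\cdot,x)$ tends to one measure $\mu$ for all $x\in E$. We ask for an invariant random point $a$ such that
\begin{equation}\label{eq:sync}
 d(\varphi_t(\theta_{-t}\omega,x),a(\omega))\to0\quad\text{in probability as }t\to\infty,\text{ for all }x\in E.
\end{equation}
The main theorem of Flandoli, Gess and Scheutzow \cite[Theorem 2.6]{FGS} provides such a point, for arbitrary stationary noise, if
\begin{equation}\label{eq:interval}
 \sup_{f\le g}\mu([f,g])=1.
\end{equation}
In infinite dimensions this is a real restriction, since compact subsets of $L^p$, for instance, need not be order bounded. Some hypothesis is needed, because every RDS preserves the trivial order. It is natural to ask whether \eqref{eq:interval} can be dropped when the order is rich, say on a lattice, and if not, what the right condition is. We address both questions.

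More precisely, Theorem \ref{thm:main} proves \eqref{eq:sync}, for arbitrary stationary noise, whenever $\mu$ is \emph{order-controlled} (Definition \ref{def:oc}). This includes the cases
\begin{equation}\label{eq:onesided}
 \sup_g\mu(\{x:x\le g\})=1\qquad\text{or}\qquad\sup_f\mu(\{x:x\ge f\})=1,
\end{equation}
and hence every $\mu$ carried by nonnegative functions. Theorem \ref{thm:Lp} shows that the condition is exact. For a probability measure $\mu$ on $L^p$, $1\le p<\infty$,
\begin{quote}
\emph{all order-preserving, strongly mixing RDS with limit distribution $\mu$ synchronize weakly if and only if $\mu$ is order-controlled.}
\end{quote}

Our second main result concerns white noise. By Theorem \ref{thm:white} it then suffices that $\mu(C)>\frac12$ for one order component $C$, that is, one class of points joined by finite chains of comparable points. The constant $\frac12$ is optimal. A lattice has only one component, so no assumption on $\mu$ remains. Independence cannot be omitted here. By Theorem \ref{thm:lattice}, every separable Banach lattice which is not isomorphic to an AM-space carries a counterexample whose noise is ergodic and whose time-one maps are $1$-dependent. As an application of the white noise result, we remove the restriction $d\le4$ from the theorem on stochastic porous media equations in \cite{FGS}.

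We briefly discuss related work. The theorem in \cite{FGS} builds on \cite{AC98,CS04} and is, to our knowledge, the most general earlier result of its kind. Exponential rates for order-preserving Markov processes, under additional quantitative assumptions, are obtained in \cite{BS20,GT20}. In \cite{GT20}, condition \eqref{eq:interval} is avoided by means of bounds that are uniform in the initial condition. For recent criteria for convergence in law of monotone Markov models see \cite{FS24,KS26}, and for synchronization by fractional noise without an order see \cite{BG26}.

We use the convergence of ordered trajectories from \cite[Proposition 2.4]{FGS}. Deducing convergence in probability from the uniqueness of weak limits is an idea of Gy\"ongy and Krylov \cite{GK96}, and solutions of stationary recursions on extended probability spaces are constructed from tightness in \cite{AK97}. The white noise proof uses Le Jan's argument on heaviest atoms \cite{LJ87}. The attraction property in its last step goes back to \cite[Section 2.2]{FGS2}.

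The paper is organized as follows. Section \ref{sec:suff} contains the sufficient conditions, Section \ref{sec:nec} the converse results, and Section \ref{sec:ex} two applications.

\subsection{Notation}\label{sec:notation}
The order on $E$ is always closed, that is, $M=\{(x,y):x\le y\}$ is closed in $E\times E$. We write $x<y$ if $x\le y$ and $x\ne y$. For $D\subseteq E$ let
\[
 \dn D=\{x:x\le g\text{ for some }g\in D\},\qquad \up D=\{x:x\ge f\text{ for some }f\in D\},
\]
and let $\dn x=\dn\{x\}$, $\up x=\up\{x\}$. The \emph{order components} of $E$ are the classes of the equivalence relation generated by ``$\le$''. They are analytic sets, hence universally measurable. The law of $U$ is $\LL(U)$, and
\[
 X_t^x(\omega):=\varphi_t(\theta_{-t}\omega,x).
\]
Convergence in probability depends only on the topology of $E$, so we take $d$ to be complete and bounded by $1$.

\section{Order-preserving random dynamical systems}\label{sec:suff}

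Throughout this section $\varphi$ is an order-preserving, strongly mixing RDS on $E$ with limit distribution $\mu$.

\begin{defn}\label{def:oc}
A probability measure $\mu$ on $E$ is \emph{order-controlled} if there are a countable subset $D$ of one order component and a Borel set $S\subseteq\dn D\cup\up D$ with $\mu(S)=1$ such that at least one of the following holds:
\begin{enumerate}
\item[(a)] every point of $S\setminus\dn D$ is a minimal element of $S$;
\item[(b)] every point of $S\setminus\up D$ is a maximal element of $S$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:oc}
If $\mu(\dn D)=1$ for such a set $D$, then (a) holds trivially with $S=\dn D$. This covers the first case of \eqref{eq:onesided}, and thus \eqref{eq:interval}. Indeed, choose $g_n$ with $\frac12<\mu(\dn g_n)\to1$. Any two of the sets $\dn g_n$ intersect, so all $g_n$ lie in one component. The second case of \eqref{eq:onesided} is symmetric. The chains of intervals $[f_i,g_i]$ in \cite[Remark 2.7]{FGS} are covered by taking for $D$ the set of all $g_i$.
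\end{rem}

We recall the following result.

\begin{pro}[{\cite[Proposition 2.4]{FGS}}]\label{pro:FGS}
Let $U_t\le V_t$, $t\ge0$, be $E$-valued processes whose laws converge weakly to the same probability measure. Then $d(U_t,V_t)\to0$ in probability.
\end{pro}

For constant processes this says that two a.s.\ ordered random variables with the same law are a.s.\ equal. Applied along a finite chain of comparable points, it gives
\begin{equation}\label{eq:two}
 \lim_{t\to\infty}\E\, d(X_t^x,X_t^y)=0\quad\text{for $x,y$ in the same order component.}
\end{equation}

An \emph{extension} is a probability space $(\Omega',\F',\PP')$ with a measure-preserving map to $(\Omega,\F,\PP)$. We denote this map by $\omega$ and regard random variables on $\Omega$ as random variables on $\Omega'$. A \emph{history} is a sequence $(\xi_n)_{n\ge0}$ of random variables on an extension such that
\[
 \LL(\xi_n)=\mu\quad\text{and}\quad\xi_n=\varphi_1(\theta_{-n-1}\omega,\xi_{n+1})\ \text{a.s.}\qquad\text{for all }n\ge0.
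\]
Thus $\xi_n$ is the position at time $-n$ of a solution started in the infinite past. It is not required to be adapted or stationary.

\begin{lemma}\label{lem:history}
Let $\Omega'$ be an extension, $x\in E$ and $t_k\to\infty$. Set $H=E^{\N_0}$ and define $Y^k\in H$ by $Y^k_n=\varphi_{t_k-n}(\theta_{-t_k}\omega,x)$ for $n\le t_k$ and $Y^k_n=x$ otherwise. There is a probability measure on $\Omega'\times H$ with first marginal $\PP'$ under which the second coordinate $\eta$ is a history and, along a subsequence,
\begin{equation}\label{eq:stable}
 \E\, G(\cdot,Y^k)\to\E\, G(\cdot,\eta)
\end{equation}
for all bounded measurable $G:\Omega'\times H\to\R$ that are continuous in the second variable.
\end{lemma}
\begin{proof}
For each $n$ we have $\LL(Y_n^k)\to\mu$ weakly, so the laws of the $Y^k$ are tight on $H$. By Prohorov's theorem for random measures (\cite{JM81}, \cite[Theorem 4.4]{C02}), every sequence of random variables with tight laws on a Polish space has a subsequence with a limit in the sense of \eqref{eq:stable}. Functions $G$ depending only on $y_n$ show that $\LL(\eta_n)=\mu$. The function $G(\cdot,y)=d(y_n,\varphi_1(\theta_{-n-1}\omega,y_{n+1}))$ vanishes at $Y^k$ for large $k$, hence a.s.\ at $\eta$.
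\end{proof}

\begin{thm}\label{thm:main}
Let $\varphi$ be an order-preserving, strongly mixing RDS whose limit distribution $\mu$ is order-controlled. Then weak synchronization holds: there is an $\F_0$-measurable, $\varphi$-invariant random point $a$ satisfying \eqref{eq:sync}.
\end{thm}
\begin{proof}
Reversing the order if necessary, we assume (a) in Definition \ref{def:oc}. Fix $f\in D$. In the first two steps we prove that every history $\xi$ satisfies
\begin{equation}\label{eq:claim}
 \E\, d(X_m^f,\xi_0)\to0\quad\text{as }m\to\infty,\ m\in\N.
\end{equation}
It suffices to find, in each sequence of integers $m_k\to\infty$, a subsequence along which \eqref{eq:claim} holds. Apply Lemma \ref{lem:history} to the extension carrying $\xi$, with $x=f$ and $t_k=m_k$. This gives a subsequence and a second history $\eta$. Since $Y_0^k=X^f_{m_k}$, by \eqref{eq:stable} we only have to show that $\xi_0=\eta_0$ a.s.

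\textit{Step 1:} We compare the two histories. Let
\[
 \rho(x,y)=\inf\{d(x,x')+d(y,y'):x'\le y'\}.
\]
This function is continuous, is bounded by $1$ and vanishes exactly on $M$. Fix $n$ and let $m_k\ge n$. If $\xi_{m_k}\le g$, then $\xi_n\le\varphi_{m_k-n}(\theta_{-m_k}\omega,g)$ a.s. Hence, for each finite $D'\subseteq D$,
\[
 \E\big[1_{\{\xi_{m_k}\in\dn D\}}\rho(\xi_n,Y_n^k)\big]\le\mu(\dn D\setminus\dn D')+\sum_{g\in D'}\E\, d(X^g_{m_k-n},X^f_{m_k-n}).
\]
The sum tends to zero by \eqref{eq:two}, and the first term can be made arbitrarily small. Together with the symmetric estimate this yields
\begin{equation}\label{eq:compare}
 \E\big[1_{\{\xi_{m_k}\in\dn D\}}\rho(\xi_n,Y_n^k)\big]+\E\big[1_{\{\xi_{m_k}\in\up D\}}\rho(Y_n^k,\xi_n)\big]\to0.
\end{equation}
Since $\mu(\dn D\cup\up D)=1$, it follows from \eqref{eq:stable} that
\[
 \E\min\{\rho(\xi_n,\eta_n),\rho(\eta_n,\xi_n)\}=0.
\]
So, almost surely, $\xi_n$ and $\eta_n$ are comparable points of $S$ for all $n$.

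\textit{Step 2:} We show that $\xi_0\le\eta_0$ a.s. Let $B=\{\xi_n\in\dn D\text{ for all }n\}$. By \eqref{eq:compare} and \eqref{eq:stable} we have $\E[1_B\,\rho(\xi_0,\eta_0)]=0$, which settles the claim on $B$. Almost surely outside $B$, some $\xi_n$ lies in $S\setminus\dn D$ and is therefore minimal in $S$. By Step 1, $\xi_n\le\eta_n$ for this $n$, and order preservation gives $\xi_0\le\eta_0$.

As $\xi_0$ and $\eta_0$ both have law $\mu$, they agree a.s. This proves \eqref{eq:claim}.

\textit{Step 3:} We prove \eqref{eq:sync}. A history exists by Lemma \ref{lem:history}. So \eqref{eq:claim} shows that $(X_m^f)_{m\in\N}$ is Cauchy in probability on $\Omega$. Let $a$ be its $\F_0$-measurable limit. By \eqref{eq:claim}, every history satisfies $\xi_0=a$ a.s. Now let $x\in E$ and $t_k\to\infty$ be arbitrary. Lemma \ref{lem:history} gives a history $\eta$ and a subsequence along which
\[
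 \E\, d(X^x_{t_k},a)\to\E\, d(\eta_0,a)=0.
\]
Hence $X_t^x\to a$ in probability.

\textit{Step 4:} For $s\ge0$ we have $\varphi_s(\omega,X_t^x(\omega))=X^x_{t+s}(\theta_s\omega)$. Letting $t\to\infty$ gives $\varphi_s(\omega,a(\omega))=a(\theta_s\omega)$ a.s., so $a$ is invariant.
\end{proof}

For white noise, order bounds can be dispensed with altogether.

\begin{thm}\label{thm:white}
Let $\varphi$ be an order-preserving, strongly mixing white noise RDS, and let $C$ be an order component with $c:=\mu(C)>0$. Then $\varphi$ has an $\F_0$-measurable weak point attractor consisting a.s.\ of $N$ points, where $N\le1/c$ is deterministic. In particular, weak synchronization holds if $\mu(C)>\frac12$.
\end{thm}
\begin{proof}
The semigroup $P_t$ preserves bounded continuous functions. By strong mixing, $\mu$ is therefore its unique invariant probability measure. Let $\pi^n_\omega=\varphi_n(\theta_{-n}\omega)_*\mu$ and let $\pi_\omega=\lim_n\pi_\omega^n$ be the statistical equilibrium (Appendix \ref{sec:RDS}).

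\textit{Step 1:} We show that $\pi_\omega$ a.s.\ has an atom of mass at least $c$. Fix $f\in C$. By \eqref{eq:two} and dominated convergence there is a subsequence along which $\int_Cd(X_n^x,X_n^f)\,\mu(dx)\to0$ a.s. Fix $\omega$ for which this holds and $\pi^n_\omega\to\pi_\omega$. Along the subsequence, for every $\delta>0$,
\[
 \liminf_n\pi_\omega^n(\{y:d(y,X_n^f(\omega))\le\delta\})\ge c.
\]
There is a compact set $K$ with $\pi_\omega^n(K)>1-c/2$ for all $n$. Hence $d(X_n^f(\omega),K)\to0$, and a further subsequence of $X_n^f(\omega)$ converges to a point $z$. By the portmanteau theorem, every closed ball of positive radius around $z$ has $\pi_\omega$-mass at least $c$. Thus $\pi_\omega(\{z\})\ge c$.

\textit{Step 2:} We construct the attractor. First note that a bounded $\F_0$-measurable function $h$ with $h\circ\theta_1\ge h$ a.s.\ is a.s.\ constant. Indeed, both sides have the same mean, so $h=h\circ\theta_{-n}$ a.s. Then $h$ is independent of $\F_{-n,0}$ for all $n$, and hence of $\F_0$.

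Let $m(\omega)\ge c$ be the largest mass of an atom of $\pi_\omega$, and let $A(\omega)$ be the finite set of atoms of this mass. Both are $\F_0$-measurable. Invariance of $\pi$ gives $m\circ\theta_t\ge m$ a.s., so $m$ is constant. Consequently $\varphi_t(\omega,\cdot)$ a.s.\ maps $A(\omega)$ injectively into $A(\theta_t\omega)$. So the cardinality $N\le1/c$ of $A$ is constant too, and $A$ is invariant. The uniform distribution $\sigma_\omega$ on $A(\omega)$ is then an $\F_0$-measurable invariant random measure. Its mean is $P_t$-invariant and hence equals $\mu$.

\textit{Step 3:} We show that $A$ attracts each $x\in E$. Write $A=\{a_1,\dots,a_N\}$ with $\F_0$-measurable $a_i$. Given $\e>0$, choose $n$ and $\F_{-n,0}$-measurable $b_i$ with $\E\max_id(a_i,b_i)\le\e$. Let $B=\{b_1,\dots,b_N\}$. The function $h(y)=\E\, d(X_n^y,B)$ is bounded and continuous. Since $\F_{-n}$ and $\F_{-n,0}$ are independent,
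\[
 \E\, d(X_t^x,B)=\E\, h(X^x_{t-n})\to\int h\,d\mu\quad\text{as }t\to\infty.
\]
By the same independence and the invariance of $\sigma$,
\[
 \int h\,d\mu=\E\int d(X_n^y,B)\,\sigma_{\theta_{-n}\omega}(dy)=\E\int d(z,B)\,\sigma_\omega(dz)\le\e.
\]
Thus $\limsup_{t\to\infty}\E\, d(X_t^x,A)\le2\e$.
\end{proof}

Clearly \eqref{eq:sync} implies strong mixing. So if $E$ has only one order component, an order-preserving white noise RDS synchronizes weakly if and only if it is strongly mixing. The constants in Theorem \ref{thm:white} are optimal:

\begin{ex}
Give $E=\Z/N\Z$ the trivial order, and let $\varphi_t(\omega,x)=x+\omega(t)$, where $\omega$ is a two-sided Poisson process. This white noise RDS is strongly mixing, and each component has mass $1/N$. All $\varphi_t(\omega,\cdot)$ are bijections, so the only weak point attractor is $E$.
\end{ex}

\section{Necessity of the conditions}\label{sec:nec}

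In this section $E$ is a separable Banach lattice. We repeatedly use that $x\mapsto\|x^+\|$ is increasing, convex and $1$-Lipschitz. By a \emph{counterexample with limit $\lambda$} we mean an order-preserving, strongly mixing RDS with limit distribution $\lambda$ that does not synchronize weakly.

Our constructions have a common form. Let $\omega=(\omega_n)_{n\in\Z}$ be an i.i.d.\ sequence of \emph{letters}, with left shift $\vartheta$, and let $\Lambda$ be $[0,1]^2$ or $[0,1]^\N$ with the product order and topology. Suppose that each letter $\ell$ determines, measurably, continuous increasing maps
\[
 R_\ell:E\to\Lambda,\qquad T_\ell:\Lambda\to\Lambda,\qquad J_\ell:\Lambda\to E.
\]
Let $\psi_n$ be the discrete time cocycle generated by
\begin{equation}\label{eq:psi}
 \psi_1(\omega,\cdot)=J_{\omega_1}\circ T_{\omega_0}\circ R_{\omega_0}.
\end{equation}
To pass to continuous time, take $s$ uniform on $[0,1)$ and independent of $\omega$, and set
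\[
 \theta_t(\omega,s)=(\vartheta^{\lfloor s+t\rfloor}\omega,\,s+t-\lfloor s+t\rfloor),\qquad\varphi_t((\omega,s),x)=\psi_{\lfloor s+t\rfloor}(\omega,x).
\]
This suspension is an order-preserving RDS over an ergodic base. Its time-one maps form a $1$-dependent sequence, and we call such an RDS \emph{$1$-dependent}. The law of $\varphi_t(\cdot,x)$ is a convex combination of those of $\psi_{\lfloor t\rfloor}(\cdot,x)$ and $\psi_{\lfloor t\rfloor+1}(\cdot,x)$. So $\varphi$ is a counterexample with limit $\lambda$ provided that $\LL(\psi_n(\cdot,x))\to\lambda$ for all $x$ and that $X_n^x=\psi_n(\vartheta^{-n}\omega,x)$ is not Cauchy in probability.

\begin{lemma}\label{lem:mix}
Let $\lambda,\mu$ be probability measures with $c\lambda\le\mu$ for some $c\in(0,1)$. If there is a counterexample with limit $\lambda$, then there is one with limit $\mu$.
\end{lemma}
\begin{proof}
Let $\nu=(\mu-c\lambda)/(1-c)$. For letters with law $\nu$, the suspension of $\psi_1(\omega,x)=\omega_1$ is order-preserving and strongly mixing with limit $\nu$. Form the disjoint union of its base, with weight $1-c$, and the base of the given counterexample, with weight $c$. The resulting RDS has limit distribution $\mu$, and \eqref{eq:sync} fails on the second part.
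\end{proof}

\subsection{Banach lattices}

In the first construction all trajectories jointly oscillate between two stationary solutions. The interval maps used for this are those of the intermittent example of Bonifant and Milnor \cite{BM08}.

\begin{pro}\label{pro:wild}
Let $\lambda$ be a probability measure on $E$ with $\lambda(\dn x\cup\up x)=0$ for all $x\in E$. Then there is a $1$-dependent counterexample with limit $\lambda$.
\end{pro}
\begin{proof}
A letter is a triple $\ell=(u,v,\sigma)$ of independent variables, where $u,v$ have law $\lambda$ and $\sigma$ is uniform on $\{-1,1\}$. After removing a null set, $u$ and $v$ are incomparable. Let
\[
 h_{u,v}(x)=\frac{\|(x-u)^+\|}{\|(x-u)^+\|+\|(v-x)^+\|}.
\]
The denominator is at least $\|(v-u)^+\|>0$, and $h_{u,v}$ is continuous and increasing. With $\Lambda=[0,1]^2$ define
\[
 R_\ell=(h_{u,v},h_{v,u}),\qquad J_\ell(\alpha,\beta)=u\wedge v+\alpha(v-u)^++\beta(u-v)^+.
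\]
Then $J_\ell(1,0)=v$ and $J_\ell(0,1)=u$. Since $(v-u)^+$ and $(u-v)^+$ are disjoint, $x=J_\ell(\alpha,\beta)$ satisfies
\[
 (x-u)^+=\alpha(v-u)^+,\qquad(v-x)^+=(1-\alpha)(v-u)^+.
\]
By this and symmetry, $R_\ell\circ J_\ell$ is the identity. Finally, let $T_\ell=T^\sigma$, where
\[
 T^j(\alpha,\beta)=(\tau_j(\alpha),\tau_{-j}(\beta)),\qquad\tau_j(\alpha)=\frac{2^j\alpha}{2^j\alpha+1-\alpha}.
\]
These maps are increasing, and $T^i\circ T^j=T^{i+j}$. Writing $\omega_n=(u_n,v_n,\sigma_n)$ and $S_n=\sigma_0+\dots+\sigma_{n-1}$, we get
\[
 \psi_n(\omega,x)=J_{\omega_n}\big(T^{S_n}R_{\omega_0}(x)\big),\qquad n\ge1.
\]

Fix $x$. Almost surely $x$ is comparable to neither $u_0$ nor $v_0$, so $R_{\omega_0}(x)\in(0,1)^2$. On the open square, $T^j$ converges pointwise to $(1,0)$ as $j\to\infty$ and to $(0,1)$ as $j\to-\infty$. Moreover, $|S_n|\to\infty$ in probability, and the Lipschitz constants of the $J_{\omega_n}$ are identically distributed. Hence
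\[
 \big\|\psi_n(\omega,x)-v_n1_{\{S_n>0\}}-u_n1_{\{S_n\le0\}}\big\|\to0
\]
in probability. As $S_n$ is independent of $(u_n,v_n)$, this gives $\LL(\psi_n(\cdot,x))\to\lambda$. Shifting time, with $S_n'=\sigma_{-1}+\dots+\sigma_{-n}$, we also have
\[
 \big\|X_n^x-v_01_{\{S'_n>0\}}-u_01_{\{S'_n\le0\}}\big\|\to0
\]
in probability. By the central limit theorem, $\PP(S_n'>0\ge S_{2n}')\to\frac18$. Since $u_0\ne v_0$, the sequence $X_n^x$ is not Cauchy in probability.
\end{proof}

\begin{thm}\label{thm:lattice}
For a separable Banach lattice $E$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every order-preserving, strongly mixing RDS on $E$ synchronizes weakly.
\item[(ii)] Every $1$-dependent, strongly mixing RDS on $E$ synchronizes weakly.
\item[(iii)] There is $L<\infty$ such that $\|x_1\vee\dots\vee x_n\|\le L\max_i\|x_i\|$ for all $n$ and all $x_1,\dots,x_n\ge0$.
\item[(iv)] Every probability measure on $E$ satisfies \eqref{eq:interval}.
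\end{enumerate}
\end{thm}

Condition (iii) is the classical description of the Banach lattices that are lattice isomorphic to an AM-space (cf.\ \cite{MN91}). It holds for $C([0,1])$ and $c_0$, and fails for $L^p$ and $\ell^p$, $1\le p<\infty$.

\begin{proof}
Theorem \ref{thm:main} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

Assume (iii). Let $K\ne\emptyset$ be compact, with finite $2^{-k}$-nets $F_k\subseteq K$, $k\ge0$. The element
\[
 w_k=\sup\{|y-z|:y\in F_{k+1},\ z\in F_k,\ \|y-z\|\le2^{1-k}\}
\]
has norm at most $2^{1-k}L$. By telescoping, $K\subseteq[-w,w]$ for $w=\sup_{y\in F_0}|y|+\sum_kw_k$. Since probability measures on $E$ are tight, (iv) follows.

Now assume that (iii) fails. For $k\ge1$ choose a finite set $F_k$ of positive elements of norm at most $2^{-k}$ with $\|\sup F_k\|>2k$. We claim that there is an $F_k$-valued random variable $Z_k$ with
\begin{equation}\label{eq:half}
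 \PP(Z_k\le x)<\tfrac12\quad\text{for all }x\ge0\text{ with }\|x\|\le k.
\end{equation}
Suppose not. There are only finitely many sets $F_k\cap\dn x$, so the minimax theorem for matrix games gives finitely many $x_j\ge0$ with $\|x_j\|\le k$, and convex weights $c_j$, such that $\sum_jc_j1_{\{y\le x_j\}}\ge\frac12$ for all $y\in F_k$. Then $y\le2\sum_jc_jx_j$ for all $y\in F_k$. Thus $\|\sup F_k\|\le2k$, a contradiction.

Take the $Z_k$ independent and let $Z=\sum_kZ_k\ge0$. If $Z\le x$, then $Z_k\le x$ for all $k$. So \eqref{eq:half} implies
\begin{equation}\label{eq:unbounded}
 \PP(Z\le x)=0\quad\text{for all }x\in E.
\end{equation}
If $Z'$ is an independent copy of $Z$, then by Fubini's theorem Proposition \ref{pro:wild} applies to $\LL(Z-Z')$. Hence (ii) fails.
\end{proof}

\subsection{The exact condition on $L^p$}

Proposition \ref{pro:wild} does not help if almost every point is bounded on one side. In that case we build a system which remembers a bit read at its starting time. Until Theorem \ref{thm:Lp} we let $E=L^2(0,1)$.

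\begin{lemma}\label{lem:uniform}
Let $Z\ge0$ satisfy \eqref{eq:unbounded}. Then, for each $r>0$,
\[
 \lim_{\delta\downarrow0}\ \sup_{\|x\|\le r}\PP(\|(Z-x)^+\|\le\delta)=0.
\]
\end{lemma}
\begin{proof}
Otherwise there are $c>0$ and $x_n$ with $\|x_n\|\le r$ such that the events $B_n=\{\|(Z-x_n)^+\|\le1/n\}$ have probability at least $c$. Then $\|(1_{B_n}Z-x_n^+)^+\|\le1/n$ everywhere. The pairs $(x_n^+,1_{B_n})$ are bounded in the Hilbert space $E\times L^2(\PP)$. By Mazur's lemma there are convex combinations $(y_n,h_n)$ of the pairs with index at least $n$ that converge in norm to some $(y,h)$. By convexity, $\|(h_nZ-y_n)^+\|\le1/n$. Passing to a subsequence along which $h_n\to h$ a.s., we get $hZ\le y$ a.s. Since $\E h\ge c$, the event $\{h\ge c/2\}$ has positive probability. On it $Z\le2y/c$, contradicting \eqref{eq:unbounded}.
\end{proof}

Let $\mathbf 0$ and $\mathbf 1$ denote the constant sequences in $\Lambda=[0,1]^\N$.

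\begin{lemma}\label{lem:code}
Let $u<v$ be random elements of $E$ with $\PP(v\le x)=0$ for all $x\in E$. After conditioning $(u,v)$ on an event of positive probability, there are continuous increasing maps $J:\Lambda\to E$ and $R=(R_k)_{k\ge1}:E\to\Lambda$, depending measurably on $(u,v)$, such that
\begin{enumerate}
\item[(i)] $J(\mathbf 0)=u$ and $J(\mathbf 1)=v$;
\item[(ii)] $R_k(J(r))=r_k$ whenever $r_k\in\{0,1\}$;
\item[(iii)] for each $x\in E$, almost surely $R_k(x)=0$ for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1:} It suffices to find, measurably in $(u,v)$, functions $e_k\ge0$ with disjoint supports and $\sum_ke_k=v-u$, and numbers $0<\delta_k\le\|e_k\|$, such that for each $x$, almost surely,
\begin{equation}\label{eq:far}
 \|(u+e_k-x)^+\|\ge\delta_k\quad\text{for all large }k.
\end{equation}
Indeed, the maps
\[
 J(r)=u+\sum_kr_ke_k,\qquad R_k(x)=\Big(1-\frac{\|(u+e_k-x)^+\|}{\delta_k}\Big)^+
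\]
are then continuous and increasing, and satisfy (i) and (iii). Property (ii) follows from $(u+e_k-J(r))^+=(1-r_k)e_k$.

\textit{Step 2:} Suppose that $\PP(u\le x)=0$ for all $x$. For $k\ge0$ let $s_k$ be the least $s\in[0,1]$ with $\int_0^s(v-u)^2=(1-2^{-k})\|v-u\|^2$. Set $e_k=(v-u)1_{(s_{k-1},s_k]}$ and $\delta_k=\|e_k\|$. Then $0<\delta_k\to0$, whereas $\|(u+e_k-x)^+\|\ge\|(u-x)^+\|>0$ a.s. This gives \eqref{eq:far}.

\textit{Step 3:} Otherwise, after conditioning, $u\le g$ for a deterministic $g$. Then $Z=(v-g)^+\le v-u$ satisfies \eqref{eq:unbounded}. So does $Z^{(n)}=Z1_{\{Z>n\}}$ for each $n\ge0$, because $Z\le n+Z^{(n)}$. Here $\{Z>n\}$ denotes a random subset of $(0,1)$. Note also that $\|Z^{(n)}\|\to0$ as $n\to\infty$.

We choose deterministic $\delta_k>0$ and integers $0=n_1<n_2<\cdots$ recursively. Given $n_k$, choose first $\delta_k$ by Lemma \ref{lem:uniform}, and then $n_{k+1}$, such that
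\[
 \sup_{\|x\|\le k}\PP\big(\|(Z^{(n_k)}-x)^+\|\le2\delta_k\big)\le2^{-k-2},\qquad\PP\big(\|Z^{(n_{k+1})}\|>\delta_k\big)\le2^{-k-2}.
\]
For $Z_k=Z^{(n_k)}-Z^{(n_{k+1})}$ it follows that
\begin{equation}\label{eq:BC}
 \sup_{\|x\|\le k}\PP\big(\|(Z_k-x)^+\|\le\delta_k\big)\le2^{-k-1}.
\end{equation}
The sets $A_1=\{Z\le n_2\}$ and $A_k=\{n_k<Z\le n_{k+1}\}$, $k\ge2$, partition $(0,1)$, and $Z_k=Z1_{A_k}$. Let $e_k=(v-u)1_{A_k}\ge Z_k$. For $k\ge2$ we have $u+e_k=v=g+Z_k$ on $A_k$, and $Z_k=0$ outside $A_k$. Therefore
\[
 (u+e_k-x)^+\ge(Z_k-|x-g|)^+,
\]
and \eqref{eq:far} follows from \eqref{eq:BC} and the Borel--Cantelli lemma. Finally, by \eqref{eq:BC} with $x=0$, the event that $\|e_k\|\ge\delta_k$ for all $k\ge1$ has probability at least $\frac12$. We condition on it, which preserves almost sure statements.
\end{proof}

\begin{pro}\label{pro:memory}
Let $u<v$ and $u'<v'$ be random elements of $E$ with
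\[
 \PP(v\le x)=\PP(u'\ge x)=0\quad\text{for all }x\in E,
\]
and let $\kappa\in(0,1)$. After conditioning each pair on an event of positive probability, there is a $1$-dependent counterexample with limit
\[
 \lambda=(1-\kappa)^2\LL(u)+\kappa(1-\kappa)\big(\LL(u')+\LL(v)\big)+\kappa^2\LL(v').
\]
\end{pro}
\begin{proof}
Let $J,R$ be the maps of Lemma \ref{lem:code} for $(u,v)$, and let $\tilde J,\tilde R$ be those for $(-v',-u')$. The maps
\[
 J'(r)=-\tilde J(\mathbf 1-r),\qquad R'(x)=\mathbf 1-\tilde R(-x)
\]
are continuous and increasing. They satisfy (i) and (ii) for $(u',v')$, and for each $x$, almost surely $R'_k(x)=1$ for all large $k$.

A letter $\ell$ consists of a bit $\iota$ with $\PP(\iota=1)=\kappa$ and a pair of points. If $\iota=0$, the pair has the law of $(u,v)$ and $(J_\ell,R_\ell)=(J,R)$. If $\iota=1$, it has the law of $(u',v')$ and $(J_\ell,R_\ell)=(J',R')$. In both cases $T_\ell$ is the shift $T(r)=(r_2,r_3,\dots)$. Write $\omega_n=(\iota_n,u_n,v_n)$. By \eqref{eq:psi},
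\[
 \psi_n(\omega,x)=J_{\omega_n}(r^n),\qquad r^1=TR_{\omega_0}(x),\qquad r^{n+1}=TR_{\omega_n}J_{\omega_n}(r^n).
\]

Fix $x$. Almost surely there is $k_0$ such that all coordinates of $R_{\omega_0}(x)$ with index $k>k_0$ equal $\iota_0$. By (ii) and induction, $r_k^n=\iota_0$ for all $k\ge1$ with $k>k_0-n$. So by (i), almost surely,
\[
 \psi_n(\omega,x)=(1-\iota_0)u_n+\iota_0v_n\quad\text{for all large }n.
\]
For $n\ge1$ the right-hand side has law $\lambda$, since $\iota_0$ is independent of $\omega_n$. Hence $\LL(\psi_n(\cdot,x))\to\lambda$, even in total variation. Shifting time gives
\[
 \PP\big(X_n^x=(1-\iota_{-n})u_0+\iota_{-n}v_0\big)\to1.
\]
Thus $\|X^x_{n+1}-X_n^x\|=\|v_0-u_0\|>0$ with probability tending to $2\kappa(1-\kappa)$, and $X_n^x$ is not Cauchy in probability.
\end{proof}

To find such pairs we use a consequence of Kellerer's duality theorem \cite{K84}, stated in \cite[Proposition 2.1]{BGMS09}. Let $\mu$ be a probability measure on a Polish space $E$ and let $\Gamma\subseteq E\times E$ be Borel. Then either $\Gamma\subseteq(N\times E)\cup(E\times N)$ for a $\mu$-null Borel set $N$, or $\gamma(\Gamma)>0$ for a probability measure $\gamma$ with both marginals equal to $\mu$.

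\begin{thm}\label{thm:Lp}
Let $\OO\subseteq\R^d$ be open and nonempty, let $1\le p<\infty$, and let $\mu$ be a probability measure on $L^p(\OO)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every order-preserving, strongly mixing RDS on $L^p(\OO)$ with limit distribution $\mu$ synchronizes weakly.
\item[(ii)] $\mu$ is order-controlled.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:main} gives (ii)$\Rightarrow$(i). For the converse, note that both properties are preserved by homeomorphisms that are order isomorphisms. The space $L^p(\OO)$ is lattice isometric to $L^p(0,1)$, and the Mazur map $x\mapsto|x|^{p/2}\operatorname{sgn}x$ is such a homeomorphism from $L^p(0,1)$ onto $L^2(0,1)$. So let $E=L^2(0,1)$, which has one order component, and assume that $\mu$ is not order-controlled.

Countable unions of countable sets are countable, so some countable $D\subseteq E$ maximizes both $\mu(\dn D)$ and $\mu(\up D)$ among countable sets. Then
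\begin{equation}\label{eq:max}
 \mu(\dn x\setminus\dn D)=\mu(\up x\setminus\up D)=0\quad\text{for all }x\in E.
\end{equation}
Let $W=E\setminus(\dn D\cup\up D)$. If $\mu(W)>0$, then by \eqref{eq:max} Proposition \ref{pro:wild} applies to $\lambda=\mu(\,\cdot\,|W)$. Lemma \ref{lem:mix} shows that (i) fails.

Let now $\mu(W)=0$, and consider
\[
 \Gamma=\{(x,y):x<y,\ y\notin\dn D\}.
\]
If $\Gamma\subseteq(N\times E)\cup(E\times N)$ for a null set $N$, then $S=E\setminus(W\cup N)$ satisfies (a) in Definition \ref{def:oc}, which we have excluded. Hence $\gamma(\Gamma)>0$ for some $\gamma$ with marginals $\mu$. Let $(u,v)$ have law $\gamma(\,\cdot\,|\Gamma)$. Then $u<v$, the laws of $u$ and $v$ are bounded by $\mu/\gamma(\Gamma)$, and $\PP(v\le x)=0$ for all $x$ by \eqref{eq:max}.

In the same way, the failure of (b) gives a pair $u'<v'$ with laws bounded by a multiple of $\mu$ and with $\PP(u'\ge x)=0$ for all $x$. Further conditioning only changes the constants. So Proposition \ref{pro:memory} yields a counterexample whose limit is bounded by a multiple of $\mu$. By Lemma \ref{lem:mix}, (i) fails.
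\end{proof}

\begin{ex}
Let $Z\ge0$ in $L^2(0,1)$ satisfy \eqref{eq:unbounded}, and apply Proposition \ref{pro:memory} to $(0,Z)$ and $(-Z,0)$. We obtain a $1$-dependent counterexample whose limit satisfies
\[
 \lambda(\{0\})=(1-\kappa)^2+\kappa^2,\qquad\lambda(\dn0\cup\up0)=1.
\]
So even for ergodic noise the number $1$ in \eqref{eq:interval} cannot be replaced by any smaller lower bound, whereas for white noise anything above $\frac12$ suffices. The example also shows that the requirement (a) or (b) in Definition \ref{def:oc} cannot be omitted.
\end{ex}

\begin{rem}
Theorem \ref{thm:Lp} refers to the class of RDS considered in \cite{FGS}, where neither ergodicity of the base nor continuity in time is required. Non-ergodic bases enter only through Lemma \ref{lem:mix}. We do not determine the exact condition on $\mu$ for ergodic bases alone, or on other Banach lattices. On every separable Banach lattice, the first case of the proof shows that it is necessary to have $\mu(\dn D\cup\up D)=1$ for some countable $D$.
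\end{rem}

\section{Further examples}\label{sec:ex}

\subsection{Stochastic porous media equations}
Let $\OO\subseteq\R^d$ be a bounded smooth domain, $m>1$, and $W$ a trace-class Wiener process in $H^{-1}=(H_0^1(\OO))^*$. Consider
\begin{equation}\label{eq:SPME}
 dU_t=\big(\Delta(|U_t|^{m-1}U_t)+U_t\big)\,dt+dW_t
\end{equation}
with zero Dirichlet boundary conditions. We take three facts from \cite[Section 3]{FGS}. The equation generates a white noise RDS on $H^{-1}$. This RDS preserves the usual order of distributions (Lemma 3.3 there). If it is strongly mixing, then $\mu(L^{m+1}(\OO))=1$. The standing assumption $d\le4$ of that section is not used for these facts. It enters only in the proof of \cite[Theorem 3.4]{FGS}, where a Sobolev embedding gives \eqref{eq:interval} for a second, non-standard order.

Any $x,y\in L^{m+1}(\OO)$ have the upper bound $x\vee y\in L^{m+1}(\OO)\subseteq H^{-1}$. So one component of the usual order has full measure, and Theorem \ref{thm:white} applies.

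\begin{ex}
In every dimension $d\ge1$, the RDS generated by \eqref{eq:SPME} synchronizes weakly if and only if it is strongly mixing.
\end{ex}

\subsection{Noise with memory}
For general noise, the hypothesis on $\mu$ can be traded for mixing from initial conditions that depend on the past.

\begin{pro}
Let $\varphi$ be an order-preserving RDS on a separable Banach lattice. If $\LL(\varphi_t(\cdot,\zeta))\to\mu$ weakly for every $\F_0$-measurable $\zeta$, then weak synchronization holds.
\end{pro}
\begin{proof}
By \cite[Lemma 2.5]{FGS}, a strongly mixing RDS has an $\F_0$-measurable invariant random probability measure $\pi$. Write $\pi_\omega$ as the image of Lebesgue measure on $[0,1]$ under $r\mapsto\zeta_r(\omega)$, where $\zeta$ is jointly measurable with respect to $\F_0$ and the Borel sets. Fix $x$ and $r$. Comparing both $x$ and $\zeta_r$ with $x\vee\zeta_r$, Proposition \ref{pro:FGS} gives $\E\, d(\varphi_t(\cdot,\zeta_r),\varphi_t(\cdot,x))\to0$. Integrating over $r$ and using invariance, we obtain
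\[
 \E\int d(y,X_t^x)\,\pi_\omega(dy)\to0.
\]
By the triangle inequality, $X_t^x$ is Cauchy in probability and its limit does not depend on $x$. The limit is invariant by Step 4 of the proof of Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Background on random dynamical systems}\label{sec:RDS}

We use the setting of \cite[Appendix A]{FGS}. The \emph{base} is a probability space $(\Omega,\F,\PP)$ with a jointly measurable group $(\theta_t)_{t\in\R}$ of measure-preserving maps. An \emph{RDS} is a measurable map $\varphi:\R_+\times\Omega\times E\to E$, continuous in the last variable, such that
\[
 \varphi_0(\omega,x)=x,\qquad\varphi_{t+s}(\omega,x)=\varphi_t(\theta_s\omega,\varphi_s(\omega,x))
\]
for all $s,t,\omega,x$. It is \emph{order-preserving} if every $\varphi_t(\omega,\cdot)$ is increasing. It is \emph{strongly mixing} with limit distribution $\mu$ if $\LL(\varphi_t(\cdot,x))\to\mu$ weakly as $t\to\infty$ for every $x$.

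A random compact set $A$ is \emph{invariant} if $\varphi_t(\omega,A(\omega))=A(\theta_t\omega)$ a.s.\ for each $t\ge0$. It is a \emph{weak point attractor} if, in addition, $d(X_t^x,A)\to0$ in probability for every $x$. \emph{Weak synchronization} means that some weak point attractor is a.s.\ a single point.

Let $\F_{s,t}$ be generated by the variables $\varphi_h(\theta_r\omega,x)$ with $s\le r\le r+h\le t$ and $x\in E$, and let $\F_t$ be generated by all $\F_{s,t}$, $s\le t$. We call $\varphi$ a \emph{white noise} RDS if $\F_{s,t}$ and $\F_{s',t'}$ are independent whenever $t\le s'$. Then $P_th(x)=\E\, h(\varphi_t(\cdot,x))$ is a Markov semigroup.

A random probability measure $\pi$ is \emph{invariant} if $\varphi_t(\omega)_*\pi_\omega=\pi_{\theta_t\omega}$ a.s.\ for each $t\ge0$. For white noise RDS we use the following correspondence (\cite{C91}, see also \cite[Appendix A]{FGS}). If $\mu$ is $P_t$-invariant, then $\varphi_n(\theta_{-n}\omega)_*\mu$ a.s.\ converges weakly to an $\F_0$-measurable invariant random measure, the \emph{statistical equilibrium}. Conversely, the mean of an $\F_0$-measurable invariant random measure is $P_t$-invariant.

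\end{document}
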